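\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{assume}[thm]{\bf Assumption}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{proposition}[thm]{\bf Proposition}
\newtheorem{definition}[thm]{\bf Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vo}{V^{\rm o}}
\newcommand{\uo}{u^{\rm o}}
\newcommand{\ro}{r^{\rm o}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}

\title{Global Adaptive Dynamic Programming\\ Without an Optimality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum-of-squares (SOS) policy iteration of Jiang and Jiang produces globally stabilizing controllers for polynomial systems, together with decreasing upper bounds on the optimal cost. The limit of these bounds need not be optimal. We give an iteration of convex SOS programs that keeps global stability and monotonicity, and whose limit is the optimal cost. Convergence holds almost everywhere, with no assumption on the Hamilton-Jacobi-Bellman (HJB) equation. Under the assumptions of Jiang and Jiang, it is uniform on compact sets. If the state cost also has a positive definite Hessian at the origin, the error decays geometrically in the degree of the programs. Any accuracy is reached by a cost function with two polynomial pieces. An explicit example shows that one piece is not enough, whatever its degree. In the same example, exact policy iteration does not converge to the optimal cost, although the HJB equation has an analytic solution.
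\end{abstract}

\begin{IEEEkeywords}
Adaptive dynamic programming, optimal control, global stabilization, sum of squares, convergence rate.
\end{IEEEkeywords}

\section{Introduction}
Dynamic programming reduces optimal feedback design to the Hamilton-Jacobi-Bellman (HJB) equation, which can rarely be solved in closed form. Policy iteration \cite{saridis} replaces it by a sequence of linear equations, whose well-posedness is studied in \cite{ehring}. Adaptive dynamic programming (ADP) solves these equations approximately from data, usually on a compact set. For polynomial systems, Jiang and Jiang \cite{jj} made the method global by relaxing each linear equation to a sum-of-squares (SOS) program. All their policies are globally stabilizing, and their polynomial cost functions decrease to a limit. However, they assume a classical solution of the HJB equation, and they bound the error of the limit only by its own HJB residual, which need not be small.

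Convergence to the optimum is known in other settings. SOS programs give convergent lower bounds on compact sets \cite{lasserre,jonespeet}. Rates for discounted problems are proved in \cite{korda17,schlosser}, and they are slower than geometric. The work closest to ours is that of Korda, Henrion and Jones \cite{korda16}. From polynomial densities they obtain rational controllers that are asymptotically optimal, under technical assumptions, for a discounted problem on a compact set, and they bound the cost of these controllers by further SOS programs. Nearly optimal feedback laws for nonsmooth value functions are shown to exist in \cite{ancona,kunisch}. The SOS designs in \cite{yang,shahraki} certify regional stability. To our knowledge, no existing convex scheme gives both global asymptotic stability and convergence to the undiscounted optimal cost.

The purpose of this paper is to give such a scheme. Our first contribution is an iteration that is always feasible, globally stabilizing and monotone, and that converges to the optimal cost almost everywhere. It needs only the initial cost function already required in \cite{jj}. Its cost functions are minima of polynomials, and its policies are piecewise polynomial. Lyapunov functions of this type are familiar from \cite{rifford,geromel}, and convexification by densities comes from \cite{prajna,korda16}. We combine the two by treating the rate of switching to the initial policy as an additional control.

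The second contribution concerns uniform convergence and its speed. Under the hypotheses of \cite{jj}, the convergence is uniform on compact sets. If the state cost is also nondegenerate at the origin, an error $\epsilon$ is reached with SOS programs of degree $O(\log(1/\epsilon))$, multipliers included. For unknown dynamics, all these results need only the first batch of data collected in \cite{jj}.

The third contribution is an example which shows that the class of cost functions has to be enlarged. In it, every polynomial or rational solution of the relaxed HJB problem of \cite{jj} exceeds the optimal cost by a fixed positive function on an open set. So does every iterate of exact policy iteration from a given initial policy. The example joins a topological obstruction, of the kind met in uniting local and global controllers \cite{prieur}, to the growth argument of \cite{akp}.

Section \ref{sec:pre} states the problem and recalls known results. Section \ref{sec:pieces} introduces piecewise polynomial cost functions. Section \ref{sec:main} contains the iteration and the main theorem, and Section \ref{sec:data} treats unknown dynamics. The example is in Section \ref{sec:ex}, and Section \ref{sec:con} concludes.

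{\it Notations:} $\cP$ is the set of positive definite, proper $\cC^1$ functions on $\R^n$, and $|u|_R^2=u^TRu$. We write $B_b=\{x:|x|\le b\}$ and $\beta_b=b^2-|x|^2$. The cone $\cQ_d(b)$ consists of the polynomials $\sigma_0+\beta_b\sigma_1$, where $\sigma_0,\sigma_1$ are SOS of degree at most $2d$. A polynomial matrix is SOS if it equals $N^TN$ for some polynomial matrix $N$. The letter $C$ denotes constants that may depend on the problem data and on the radii of the balls involved.

\section{Problem formulation and preliminaries}\label{sec:pre}
\subsection{Problem formulation}
We study the system and the cost
\begin{align}
\dot x&=f(x)+g(x)u,\quad x\in\R^n,\ u\in\R^m,\label{eq:sys}\\
J(x_0,u)&=\int_0^\infty r(x,u)\,dt,\quad r(x,u)=q(x)+|u|_R^2.
\end{align}
Here $f,g,q$ are polynomial, $f(0)=0$, $q$ is positive definite, and $R$ is a constant symmetric positive definite matrix. The optimal cost $\Vo(x_0)$ is the infimum of $J(x_0,u)$ over the locally bounded measurable inputs for which $x(t)\to0$. For $V\in\cC^1$, let
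\begin{align*}
\kappa[V]&=-\tfrac12R^{-1}g^T\nabla V,\\
\cH(V)&=\nabla V^Tf+q-|\kappa[V]|_R^2,\\
\cL(V,u)&=-\nabla V^T(f+gu)-r(x,u).
\end{align*}
Completing the square gives
\begin{equation}
-\cL(V,u)=\cH(V)+|u-\kappa[V]|_R^2.\label{eq:square}
\end{equation}

\begin{assume}\label{as:init}
A polynomial $V_0\in\cP$ with $\cH(V_0)\le0$ on $\R^n$ is given.
\end{assume}

This assumption is in force throughout. By \eqref{eq:square}, it follows from \cite[Assumption 4.1]{jj}, which asks that $\cL(V_0,u_1)$ be SOS for some policy $u_1$.

\subsection{Optimality and stability}
The second hypothesis of \cite{jj} is used only where it is named.

\begin{assume}\label{as:hjb}
The HJB equation $\cH(V)=0$ has a solution in $\cP$.
\end{assume}

By \eqref{eq:square}, this solution equals $\Vo$, the policy $\uo=\kappa[\Vo]$ is globally stabilizing, and every input with $x(t)\to0$ satisfies
\begin{equation}
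J(x_0,u)=\Vo(x_0)+\int_0^\infty|u-\uo(x)|_R^2\,dt.\label{eq:excess}
\end{equation}

\subsection{Earlier policy iterations}
Exact policy iteration solves $\cL(\hat V_i,\hat u_i)=0$ with $\hat V_i(0)=0$, and sets $\hat u_{i+1}=\kappa[\hat V_i]$. The relaxed iteration of \cite{jj} instead minimizes $\int_\Omega V$, for a compact set $\Omega$, over polynomials $V$ of fixed degree such that $\cL(V,\hat u_i)$ and $\hat V_{i-1}-V$ are SOS.

Under their two hypotheses, Jiang and Jiang prove \cite[Theorem 4.3]{jj} that these programs are feasible and the policies are globally stabilizing. The cost functions decrease to a polynomial $V^*\in\cP$ with $\cH(V^*)\le0$, and along optimal trajectories
\begin{equation}
0\le V^*(x_0)-\Vo(x_0)\le-\int_0^\infty\cH(V^*)\,dt.\label{eq:old}
\end{equation}
This is the theorem we improve.

\subsection{Polynomials on a ball}
We use three classical facts.
\begin{enumerate}
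\item[(F1)] Polynomials are dense in $\cC^1(B_b)$. A polynomial that is positive on $B_b$ lies in $\cQ_d(b)$ for all large $d$ \cite{putinar}.
\item[(F2)] A polynomial $p$ of degree at most $d$ satisfies Markov's inequality $\|\nabla p\|_\infty\le Cd^2\|p\|_\infty$ on $B_b$ \cite{kellogg}. Consequently $\|p\|_{\cC^1}\le Cd^{2n+2}\|p\|_{L^1}$ on $B_b$ for $d\ge1$.
\item[(F3)] For each complex neighborhood of $B_b$ there are $C$ and $\theta<1$ with the following property. A function that is holomorphic and bounded by $K$ there, and real on $B_b$, is within $CK\theta^d$ in $\cC^1(B_b)$ of a real polynomial of degree at most $d$. This is the Bernstein-Walsh-Siciak theorem \cite{siciak}, combined with (F2).
\end{enumerate}
We also need an elementary lemma, proved in Appendix \ref{app:sos}.

\begin{lemma}\label{le:small}
If $e$ is a polynomial of degree at most $d$ and $\tau\ge(d+1)^{n+1}\max_{B_b}|e|$, then $\tau+e\in\cQ_d(b)$.
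\end{lemma}

\section{Suboptimal control with piecewise polynomial cost functions}\label{sec:pieces}
We require a polynomial to satisfy the HJB inequality only where it improves on $V_0$.

\begin{definition}
A {\it piece} on $B_b$ is a polynomial $W$ such that $W>0$ on $B_b$, $W>V_0$ on $\partial B_b$, and $\cH(W)\le0$ at all points of $B_b$ where $W\le V_0$. When minima are taken, $W$ is set to $+\infty$ outside $B_b$.
\end{definition}

Let $W_1,\dots,W_N$ be pieces, possibly on different balls. Put $W_0=V_0$, $\kappa_j=\kappa[W_j]$ and $V=\min_{0\le j\le N}W_j$. Call $j$ {\it active} at $x$ if $W_j(x)=V(x)$. Among the active indices that maximize $\cH(W_j)(x)$, let $j(x)$ be the smallest, and define
\begin{equation}
u_V(x)=\kappa_{j(x)}(x).\label{eq:policy}
\end{equation}
This static policy may be discontinuous. Closed-loop solutions are understood in the sense of Carath\'eodory: they are absolutely continuous and satisfy the equation for almost all $t$.

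\begin{thm}\label{th:pieces}
The function $V$ and the policy $u_V$ have the following properties.
\begin{enumerate}
\item[1)] $V$ is locally Lipschitz, positive definite and proper. It equals $V_0$ near the origin and outside a compact set.
\item[2)] The closed loop has a solution from every initial state.
\item[3)] All maximal solutions are defined on $[0,\infty)$, the origin is globally asymptotically stable, and along every solution $\Vo(x_0)\le J(x_0,u_V)\le V(x_0)$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
1) A piece can be active only in the interior of its ball. Hence, near any point $x$, $V$ is the minimum of the polynomials active at $x$. The other claims follow from $W_j>0$ for $j\ge1$ and from $V_0\in\cP$.

2) Take any solution of \eqref{eq:sys} and a time at which $x(t)$ and $V(x(t))$ are differentiable. If $j$ is active, then $W_j(x(t))-V(x(t))$ has a minimum at that time, so $\dot V=\nabla W_j^T\dot x$. Thus, for almost all $t$ and every active $j$,
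\begin{equation}
\dot V+r(x,u)=\cH(W_j)+|u-\kappa_j|_R^2.\label{eq:chain}
\end{equation}

To construct a solution we use an energy argument, as in \cite{bcc,rifford}. On each interval $[k\Delta,(k+1)\Delta]$, apply the smooth feedback $\kappa_j$ with $j=j(x(k\Delta))$. These trajectories exist and are uniformly Lipschitz on an interval $[0,T]$ independent of $\Delta$. Along a sequence $\Delta\to0$ they converge uniformly to a curve $x(t)$, and the indicator functions of the indices in use converge weakly-$*$ to weights $\theta_j(t)\ge0$. For almost all $t$, the weights sum to one and vanish on inactive indices, and $\dot x=f+g\bar u$ with $\bar u=\sum_j\theta_j\kappa_j$.

On each sampling interval, the increment of $V$ is at most that of the $W_j$ in use. Summing and passing to the limit,
\[
V(x(T))-V(x_0)\le\int_0^T\sum_j\theta_j\nabla W_j^T(f+g\kappa_j)\,dt.
\]
The left side equals $\int_0^T\sum_j\theta_j\nabla W_j^T(f+g\bar u)\,dt$. Since $\nabla W_j^Tg=-2\kappa_j^TR$, subtraction gives
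\[
0\le-2\int_0^T\sum_j\theta_j|\kappa_j-\bar u|_R^2\,dt.
\]
So, for almost all $t$, $\bar u=\kappa_k$ for some active $k$. Comparing \eqref{eq:chain} for $k$ and for $j=j(x)$ yields
\[
\cH(W_j)+|\bar u-\kappa_j|_R^2=\cH(W_k)\le\cH(W_j).
\]
Hence $\bar u=u_V(x)$, and $x(t)$ solves the closed loop.

3) Every active $j$ has $W_j\le V_0$, and so $\cH(W_j)\le0$. By \eqref{eq:chain}, every closed-loop solution satisfies $\dot V\le-r(x,u_V)\le-q$. By 1), solutions are bounded and have bounded velocity, so by 2) they extend to $[0,\infty)$. Lyapunov's argument gives global asymptotic stability, and integration gives the cost bound.
\end{IEEEproof}

Pieces on $B_b$ are naturally compared with an optimal stopping problem. For $|x_0|<b$, let
\begin{equation}
V^b(x_0)=\inf\Big\{\int_0^Tr(x,u)\,dt+V_0(x(T))\Big\},\label{eq:stop}
\end{equation}
where the infimum is over $T\ge0$ and bounded measurable inputs with $|x(t)|<b$ on $[0,T]$.

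\begin{lemma}\label{le:stop}
The function $V^b$ is upper semicontinuous, $\Vo\le V^b\le V_0$, and $V^b\downarrow\Vo$ pointwise as $b\to\infty$. Every piece $W$ on $B_b$ satisfies $W\ge V^b$.
\end{lemma}

\begin{IEEEproof}
An input allowed in \eqref{eq:stop} is also allowed from nearby states, and its cost is continuous in the state. This gives semicontinuity. Taking $T=0$ gives $V^b\le V_0$, and applying $\kappa[V_0]$ after time $T$ gives $\Vo\le V^b$. A trajectory that tends to zero stays in some ball and has $V_0(x(T))\to0$, so $V^b\downarrow\Vo$.

For the last claim we may suppose $W(x_0)<V_0(x_0)$. Let $V=\min\{V_0,W\}$, and apply $u_V$ until the first time $T$ at which $V=V_0$. By Theorem \ref{th:pieces}, $T$ is finite, $|x(t)|<b$ on $[0,T]$, and the cost in \eqref{eq:stop} is at most $W(x_0)$.
\end{IEEEproof}

\section{SOS-based iteration for polynomial systems}\label{sec:main}
\subsection{Parametrization of policies}
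A {\it relaxed policy} on $B_b$ is a tuple of polynomials $(\rho,w,s,\nu)$, with $w$ valued in $\R^m$, such that $\nu>0$ on $B_b$ and
\begin{equation}
S:=\begin{bmatrix}s&w^T\\w&\rho R^{-1}\end{bmatrix}=\beta_bS_0,\quad S_0\text{ is SOS}.\label{eq:S}
\end{equation}
One may think of applying the input $w/\rho$ and handing over to $\kappa[V_0]$ at the rate $\nu/\rho$. Define
\begin{gather*}
F=\rho f+gw,\qquad \ell=\rho q+s,\\
\cE(W)=\nu(W-V_0)-\nabla W^TF-\ell.
\end{gather*}
For example, a polynomial policy $u$ and a constant $\varepsilon>0$ give the relaxed policy $(\beta_b,\beta_bu,\beta_b|u|_R^2,\varepsilon)$, for which
\begin{equation}
\cE(W)=\varepsilon(W-V_0)+\beta_b\cL(W,u).\label{eq:Eu}
\end{equation}

\begin{lemma}\label{le:piece}
If $W$ is a polynomial and $\cE(W)\ge0$ on $B_b$, then $W\ge0$ on $B_b$, and $W+\delta$ is a piece for every $\delta>0$.
\end{lemma}

\begin{IEEEproof}
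By \eqref{eq:S}, $\rho,\ell\ge0$ on $B_b$ and $F=0$ on $\partial B_b$. Thus $\nabla W^TF=0$, and hence $W\ge V_0$, both on $\partial B_b$ and at any minimizer of $W$ over $B_b$. Next, let $\xi=(1,\frac12g^T\nabla W)$. At a point of $B_b$ where $W+\delta\le V_0$,
\[
\rho\,\cH(W)=\nabla W^TF+\ell-\xi^TS\xi\le-\nu\delta<0.
\]
Therefore $\cH(W+\delta)=\cH(W)<0$ there.
\end{IEEEproof}

\subsection{The iteration and its convergence}
Let $d_i=2i+2+\deg f+2\deg g+\deg q+\deg V_0$. This bounds the degrees of all constraint polynomials at step $i$. Fix a smooth probability density $\chi$ supported in $B_1$, and write $U_h(x)=\int U(x-hy)\chi(y)\,dy$. If $U$ is a polynomial, so is $U_h$, with no larger degree.

The iteration keeps a list of relaxed policies, which is initially empty. At step $i=1,2,\dots$, the parameters range over
\begin{gather*}
a,b,c\in\{1,\dots,i\},\qquad\lambda,\varepsilon\in\{2^{-1},\dots,2^{-i}\},\\
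h\in\{0,1,\tfrac12,\dots,\tfrac1i\}.
\end{gather*}
To {\it solve} a program means to return any feasible point whose objective is within $2^{-i}$ of the optimal value.

\begin{enumerate}
\item[A)] {\it Policy improvement by densities:} For each $b$, solve
\begin{equation}
\begin{aligned}
\min_{\rho,w,s}\ &\int_{B_b}(\ell+\nu V_0)\,dx\\
\text{s.t. }&\eqref{eq:S},\quad\deg S_0\le i,\\
&\nu=1-\operatorname{div}F,\quad\nu-2^{-i}\in\cQ_{d_i}(b).
\end{aligned}\label{eq:A}
\end{equation}
Add $(\rho,w,s,\nu)$ to the list.

\item[B)] {\it Policy improvement by lower bounds:} For each $b<c$ and each $\lambda$, solve
\begin{equation}
\begin{aligned}
\max_{\deg U\le i}\ &\int_{B_{b+1}}U\,dx\\
\text{s.t. }&\lambda(V_0-U)-\cL(U,u)=\sigma_0+\beta_c\sigma_1,\\
&\textstyle\int_{B_{b+1}}(V_0-U)\,dx\ge0,
\end{aligned}\label{eq:B}
\end{equation}
where $\sigma_0,\sigma_1$ are SOS in $(x,u)$ of degree at most $2d_i$. For each $h$ and $\varepsilon$, add to the list the relaxed policy on $B_b$ given by $u=\kappa[U_h]$ and $\varepsilon$.

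\item[C)] {\it Policy evaluation:} For every relaxed policy on the list, old or new, consider the constraints
\begin{equation}
\deg W\le i,\qquad\cE(W)\in\cQ_{d_i}(b).\label{eq:C}
\end{equation}
If the policy came from A), minimize $\int_{B_b}W\,dx$ subject to \eqref{eq:C}. If it came from B), then for each $a\le b$ minimize $\tau$ subject to \eqref{eq:C} and
\begin{equation}
\tau+U_h-W\in\cQ_{d_i}(a).\label{eq:gap}
\end{equation}
Let $V_i$ be the minimum of $V_{i-1}$ and all the resulting pieces $W+2^{-i}$. Set $u_{i+1}=u_{V_i}$, as in \eqref{eq:policy}.
\end{enumerate}

All of these are convex SOS programs. By \eqref{eq:square}, the first constraint in \eqref{eq:B} can be met whenever
\begin{equation}
\cH(U)+\lambda(V_0-U)\in\cQ_{d_i}(c).\label{eq:suff}
\end{equation}

\begin{thm}\label{th:main}
Under Assumption \ref{as:init}, the following hold for all $i\ge1$ and every compact set $\Omega\subset\R^n$.
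\begin{enumerate}
\item[1)] Every program in A)--C) is feasible and has a finite optimal value.
\item[2)] The policy $u_{i+1}$ is globally stabilizing, with Lyapunov function $V_i$.
\item[3)] For all $x_0\in\R^n$,
\[
\Vo(x_0)\le J(x_0,u_{i+1})\le V_i(x_0)\le V_{i-1}(x_0).
\]
\item[4)] $V_i\to\Vo$ almost everywhere in $\R^n$, and in $L^1(\Omega)$.
\item[5)] If Assumption \ref{as:hjb} holds, then $V_i\to\Vo$ uniformly on $\Omega$.
\item[6)] If Assumption \ref{as:hjb} holds and $\nabla^2q(0)\succ0$, then there are $C$ and $\theta<1$, independent of $i$, such that
\[
\max_\Omega\,(V_i-\Vo)\le C\theta^i.
\]
\end{enumerate}
The convergence statements on $\Omega$ remain true if $V_i$ is replaced by $\min\{V_0,W^{(i)}\}$, for a suitable single piece $W^{(i)}$ computed at step $i$.
\end{thm}

\begin{IEEEproof}
1) In \eqref{eq:A}, $S=0$ is feasible and the objective is nonnegative. In \eqref{eq:B}, a sufficiently negative constant is feasible by \eqref{eq:suff} and Lemma \ref{le:small}, and the last constraint bounds the objective.

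Each listed policy has $\nu-\nu_0\in\cQ_{d_i}(b)$ for some constant $\nu_0>0$. For a large constant $W$, Lemma \ref{le:small} gives
\[
\cE(W)=W(\nu-\nu_0)+(W\nu_0-\nu V_0-\ell)\in\cQ_{d_i}(b).
\]
The same lemma gives \eqref{eq:gap} for large $\tau$. Both objectives in C) are bounded below, since $W\ge0$ on $B_b$.

2), 3) These follow from Lemma \ref{le:piece} and Theorem \ref{th:pieces}.

4) Fix $b$ and $\delta\in(0,1)$, and let $D$ be the interior of $B_b$.

i) We first construct smooth, nearly optimal densities. Since $V^b$ is bounded and upper semicontinuous, there is a continuous $\psi>V^b$ on $D$ with $\int_D\psi\le\int_DV^b+\delta$. Choose a compact $D'\subset D$ with $\int_{D\setminus D'}V_0\le\delta$.

By compactness, $D'$ is covered by finitely many open sets $O_j\subset D$ with the following property. A single bounded open-loop input $v_j$ on $[0,T_j]$ keeps all trajectories from $O_j$ in $D$, and its cost $c_j$ in \eqref{eq:stop} satisfies $c_j<\psi$ on $O_j$. Take smooth $\varphi_j\ge0$, compactly supported in $O_j$, with $\sum_j\varphi_j\le1$ everywhere and with equality on $D'$. Let $\varphi_{j,t}$ be the density of the image of $\varphi_j\,dx$ under the time-$t$ flow of \eqref{eq:sys} with input $v_j$. Put
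\[
(\rho,w,s)=\sum_j\int_0^{T_j}\big(1,v_j(t),|v_j(t)|_R^2\big)\varphi_{j,t}\,dt.
\]
These functions are smooth and compactly supported in $D$, and their matrix $S$ is positive semidefinite. Integrating the continuity equation in time gives $\operatorname{div}F=\sum_j(\varphi_j-\varphi_{j,T_j})$. Hence $\nu=1-\operatorname{div}F\ge0$, and
\begin{align*}
\int_D(\ell+\nu V_0)&=\sum_j\int_D\varphi_jc_j+\int_D\Big(1-\sum_j\varphi_j\Big)V_0\\
&\le\int_DV^b+2\delta.
\end{align*}

ii) We now pass to polynomials. Multiply $(\rho,w,s)$ by $1-\delta$. Then $\nu\ge\delta$, and the objective changes by at most $C\delta$. For $\delta'>0$, the matrix $S/\beta_b+\delta'\operatorname{diag}(1,R^{-1})$ is smooth and positive definite. It therefore has the form
\[
\begin{bmatrix}|y|_R^2+z^2&\alpha y^T\\\alpha y&\alpha^2R^{-1}\end{bmatrix}
\]
with smooth $\alpha,y,z$. Replacing these by polynomials gives an SOS matrix $S_0$ with the structure required in \eqref{eq:S}. Take $\delta'$ small and the polynomials close to $\alpha,y,z$ in $\cC^1(B_b)$. Then the tuple defined by $\beta_bS_0$ has $\nu>\delta/2$ on $B_b$ and
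\begin{equation}
\int_D(\ell+\nu V_0)\le\int_DV^b+C\delta.\label{eq:dens}
\end{equation}
By (F1), it is feasible in \eqref{eq:A} for large $i$. So the list eventually contains a relaxed policy from A) that satisfies \eqref{eq:dens}, with a larger $C$.

iii) Fix this relaxed policy. The flow $\Phi_t$ of $F$ preserves $B_b$, because $F=0$ on $\partial B_b$. Let $G=\nu V_0+\ell+\delta$, and put
\[
G_t(x)=e^{-\int_0^t\nu(\Phi_{t'}(x))dt'}G(\Phi_t(x)),\quad Z=\int_0^TG_t\,dt.
\]
Since $\partial_tG_t=\nabla G_t^TF-\nu G_t$, the smooth function $Z$ satisfies $\cE(Z)=\delta-G_T$. As $\nu>0$ on $B_b$, we have $0<\cE(Z)<2\delta$ on $B_b$ for large $T$. By (F1), some polynomial $W$ satisfies the same strict inequalities, and it satisfies \eqref{eq:C} for large $i$. Integrating by parts and using $\nu+\operatorname{div}F=1$,
\[
\int_DW=\int_D(\ell+\nu V_0)+\int_D\cE(W)\le\int_DV^b+C\delta.
\]
Every late step therefore produces a piece $W^{(i)}$ that obeys this bound, with a larger $C$. By Lemma \ref{le:stop}, $W^{(i)}\ge V^b$. For $\Omega\subset D$ it follows that
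\[
\int_\Omega(W^{(i)}-\Vo)\le C\delta+\int_\Omega(V^b-\Vo).
\]
The right side is arbitrarily small if we choose first $b$ and then $\delta$. This proves convergence in $L^1(\Omega)$. Monotonicity gives convergence almost everywhere.

5) Choose an integer $a\ge1$ with $\Omega\subset B_a$. Put
\[
\gamma=2\max_{B_a}\Vo,\qquad\zeta=\Vo/\gamma,\qquad\ro=r(x,\uo).
\]
Thus $\zeta\le\frac12$ on $B_a$. Since $\Vo$ is proper, there are integers $c>b>a$ such that $\zeta>1$ on $\partial B_b$ and all optimal trajectories from $B_{b+1}$ stay in $B_c$. These radii are fixed for the rest of the proof.

i) Let $U$ be feasible in \eqref{eq:B}. Along an optimal trajectory from $x_0\in B_{b+1}$, we have $\dot U-\lambda U\ge-\ro-\lambda V_0$. Hence
\[
U(x_0)\le\Vo(x_0)+\omega(\lambda),\quad\omega(\lambda)=\sup\lambda\!\int_0^\infty\!e^{-\lambda t}V_0\,dt,
\]
where the supremum is over all such trajectories. They tend to zero uniformly, so $\omega(\lambda)\to0$ as $\lambda\to0$.

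Suppose that some feasible $U'$ has $|U'-\Vo|\le C\lambda$ on $B_{b+1}$. Integrating the nonnegative function $\Vo+\omega(\lambda)-U$, we find that the computed $U$ satisfies
\begin{equation}
\|U-\Vo\|_{L^1(B_{b+1})}\le C\big(\omega(\lambda)+\lambda+2^{-i}\big).\label{eq:L1}
\end{equation}
For fixed $\lambda$, take $U'=P-\lambda$, where the polynomial $P$ is close to $\Vo$ in $\cC^1(B_c)$. Then $U'\le V_0$ on $B_c$, and the polynomial in \eqref{eq:suff} is positive there. By (F1), \eqref{eq:L1} holds for all large $i$.

For $h>0$, with a constant $C_h$ depending on $h$,
\begin{align*}
\|U_h-\Vo\|_{\cC^1(B_b)}\le{}&\|(\Vo)_h-\Vo\|_{\cC^1(B_b)}\\
&+C_h\|U-\Vo\|_{L^1(B_{b+1})}.
\end{align*}
Choose first $h$, then $\lambda$, then $i$. We see that, for any given $\varepsilon=2^{-k}$, the list eventually contains policies with this $\varepsilon$ and with $U_h$ as close to $\Vo$ in $\cC^1(B_b)$ as we wish.

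ii) Given $\delta>0$, choose $j\ge1$ with $2^{-j}\le\delta$ and $\zeta^j>V_0$ on $\partial B_b$. Let
\[
Z=(1+\delta)\Vo+\zeta^j+\delta.
\]
Then $Z-\Vo\le C\delta$ on $B_a$, and $\cL(Z,\uo)\ge\delta q$. The compact set $\{x\in B_b:Z\le V_0\}$ avoids the origin and $\partial B_b$, so $\beta_bq$ is bounded away from zero on it. Hence, for small $\varepsilon=2^{-k}$,
\[
\varepsilon(Z-V_0)+\beta_b\cL(Z,\uo)>0\quad\text{on }B_b.
\]
This inequality persists if $Z$ is replaced by a polynomial $W$ and $\uo$ by a listed policy $\kappa[U_h]$, provided $W-Z$ and $U_h-\Vo$ are small in $\cC^1(B_b)$. Take both smaller than $\delta$. By \eqref{eq:Eu} and (F1), the constraints \eqref{eq:C} and \eqref{eq:gap} hold with $\tau=C\delta$ for all large $i$. The piece computed at such a step is at most $U_h+C\delta+2^{1-i}$ on $B_a$. Since $\delta$ is arbitrary, 5) follows.

6) Call a function {\it regular} on a ball if it is analytic near the ball, vanishes at $0$, is positive elsewhere on the ball, and has a positive definite Hessian at $0$. By Lemma \ref{le:analytic}, $\Vo$ is regular on every ball. So are $\ro$ and $q+V_0-\Vo$, which dominate $q$. By Lemma \ref{le:root}, a regular function is a sum of $n$ squares of functions analytic near the ball. Below, $\theta_1,\theta_2,\theta_3$ are constants in $(0,1)$, and $i$ is large.

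i) Direct calculation gives
\begin{multline*}
\cH((1-\lambda)\Vo)+\lambda\big(V_0-(1-\lambda)\Vo\big)\\
=\lambda(q+V_0-\Vo)+\lambda^2\Vo+\lambda(1-\lambda)|\uo|_R^2.
\end{multline*}
The right side is a combination, with coefficients in $[0,1]$, of squares of finitely many fixed analytic functions. Approximate these functions on $B_c$ by polynomials of degree at most $i$, as in (F3). Let $P$ be such an approximant of $\Vo$, and let $U'=(1-\lambda)P-\lambda$. Then
\[
\cH(U')+\lambda(V_0-U')=\sigma_0+\lambda^2+e,
\]
where $\sigma_0$ is SOS, $\deg e\le d_i$, and $|e|\le C\theta_1^i$ on $B_c$.

Take $\lambda=2^{-\lfloor\mu i\rfloor}$, where $\mu\in(0,1)$ and $4^{-\mu}>\theta_1$. Lemma \ref{le:small} gives \eqref{eq:suff}. Also $\Vo-C\lambda\le U'\le\Vo$ on $B_c$. Thus $U'$ is feasible and \eqref{eq:L1} holds. Moreover $\omega(\lambda)\le C\lambda$, because $V_0\le Cq$ on $B_c$. Applying (F2) to $U-P$, we find that the computed $U$ satisfies
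\begin{equation}
\|U-\Vo\|_{\cC^1(B_b)}\le C\theta_2^i.\label{eq:C1}
\end{equation}

ii) We next need a barrier with an explicit certificate. Let
\[
A=\zeta(\zeta-1)+M\beta_b\ro.
\]
On $B_b\cap\{\zeta\le1\}$, $\beta_b$ is bounded away from zero and $\zeta\le Cq$. So $A\ge q$ there for large $M$, and $A>0$ on the rest of $B_b$. Fix such an $M$. Then $A$ is regular on $B_b$, and so is $k_0A-V_0$ for a large integer $k_0$. For even $k\ge k_0$, put
\begin{gather*}
\varepsilon=2^{-k},\qquad\eta=kM\varepsilon,\qquad Z=(1+\eta)\Vo+\zeta^{k+1},\\
p_k(t)=t^k-1-k(t-1).
\end{gather*}
We have $\cL(Z,\uo)=(\eta+(k+1)\zeta^k/\gamma)\ro$ and $\zeta^{k+1}=\zeta+\zeta p_k(\zeta)+k\zeta(\zeta-1)$. Therefore
\begin{align}
&\varepsilon(Z-V_0)+\beta_b\cL(Z,\uo)\nonumber\\
&\quad=\varepsilon\big[(1+\eta)\Vo+\zeta+\zeta p_k(\zeta)+(k-k_0)A\big]\nonumber\\
&\qquad+\varepsilon(k_0A-V_0)+\beta_b\tfrac{k+1}{\gamma}\zeta^k\ro.\label{eq:cert}
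\end{align}
By convexity, $p_k\ge0$ on $\R$, so $p_k$ is a sum of two squares of real polynomials of degree at most $k/2$. These are bounded by $\sqrt{2k+2}$ on $[-1,1]$. Expanding them in Chebyshev polynomials shows that they are bounded by $C^k$ on any fixed complex disc.

Consequently, the right side of \eqref{eq:cert} has the form $\sum_j\phi_j^2+\beta_b\sum_j\psi_j^2$, with a number of terms independent of $k$. The functions $\phi_j$, $\psi_j$ and $Z$ are holomorphic and bounded by $K^k$ on a complex neighborhood of $B_b$. Neither this neighborhood nor $K\ge1$ depends on $k$.

iii) Approximate $\phi_j,\psi_j,Z$ by polynomials of degree at most $i$, as in (F3). Let $W$ be the approximant of $Z$, plus $\varepsilon$. For the relaxed policy given by $\kappa[U]$ and $\varepsilon$ (so $h=0$), equations \eqref{eq:Eu}, \eqref{eq:C1} and \eqref{eq:cert} yield
\[
\cE(W)=\sigma_0+\beta_b\sigma_1+\varepsilon^2+e.
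\]
Here $\sigma_0,\sigma_1$ are SOS of degree at most $2i$, and $\deg e\le d_i$. On $B_b$, both $|e|$ and all the approximation errors are at most $CK^{2k}\theta_3^i$.

Take $k=2\lfloor\mu'i\rfloor$, where $\mu'\in(0,\frac12)$ is so small that $(2K)^{4\mu'}\theta_3<1$. Then $K^{2k}\theta_3^i/\varepsilon^2$ decays geometrically, and Lemma \ref{le:small} gives \eqref{eq:C}. On $B_a$ we have $|W-U|\le Ck2^{-k}$. The same lemma gives \eqref{eq:gap} with $\tau=C(d_i+1)^{n+1}k2^{-k}$. The computed piece is thus at most $U+\tau+2^{1-i}$ on $B_a$. Together with \eqref{eq:C1}, this proves 6).

In each of 4)--6), the estimate was obtained for a single piece. This proves the last assertion.
\end{IEEEproof}

\begin{remark}
Any iterate of \cite{jj}, or its limit $V^*$, can serve as $V_0$. With $V_0=V^*$, every $V_i$ satisfies $V_i\le V^*$, so the guarantee \eqref{eq:old} is kept. By \eqref{eq:excess}, items 5) and 6) also bound $\int_0^\infty|u_{i+1}-\uo|_R^2\,dt$ along the closed loop.
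\end{remark}

\begin{remark}
For a fixed system, the number and size of the programs at step $i$ are polynomial in $i$. Under 6), they are thus polynomial in $\log(1/\epsilon)$ for an error $\epsilon$. The constants depend on the system, on $V_0$ and on $\Omega$. The sweep over parameters serves only to avoid prior knowledge of $\Vo$. Any one choice of parameters already gives a globally stabilizing two-piece policy from two programs.
\end{remark}

\section{Extension to uncertain polynomial systems}\label{sec:data}
Now let $f$ and $g$ be unknown, with known degree bounds. In \cite[Section 5]{jj}, one applies $u_1+e$, where $u_1$ is the initial polynomial policy and $e$ is an exploration signal. For every polynomial $V$ and all sampling times $t_{k-1}<t_k$,
\begin{equation}
V(x)\Big|_{t_{k-1}}^{t_k}=-\!\int_{t_{k-1}}^{t_k}\!\!\big(r(x,u_1)+\cL(V,u_1)+2\kappa[V]^TRe\big)dt.\label{eq:data}
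\end{equation}
There $V$ ranges over a space containing all quadratic forms, and \eqref{eq:data} is read as a linear system for the coefficients of $\cL(V,u_1)$ and $\kappa[V]$. Its matrix does not depend on $V$. The rank condition of \cite{jj} requires this matrix to have full column rank, for a new batch of data at each iteration.

\begin{proposition}
If the rank condition holds for the first batch, then all programs in A)--C) can be formed from that batch, and Theorem \ref{th:main} applies.
\end{proposition}

\begin{IEEEproof}
With $V=x_j^2$, the system \eqref{eq:data} determines
\[
\cL(x_j^2,u_1)=-2x_j(f_j+g_ju_1)-r(x,u_1)
\]
and $\kappa[x_j^2]=-x_jR^{-1}g_j^T$, where $g_j$ is the $j$-th row of $g$. Division by $x_j$ recovers $g_j$ and then $f_j$.
\end{IEEEproof}

In other words, the rank condition already identifies the model, so raising the degree calls for no further exploration. As in \cite{jj}, the measurements are assumed exact.

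\section{An example in which two pieces are necessary}\label{sec:ex}
Let $p=1-x_1+x_2^2$ and $p_0=1-x_1+x_1^2$. Consider
\begin{equation}
\begin{aligned}
\dot x_1&=-(1+x_3^2)\,p\,x_1,\\
\dot x_2&=(x_1+x_2)(x_1^2+x_3^2)-(1+2x_3^2)\,p\,x_1+u,\\
\dot x_3&=(1+x_3^2)\,p\,(x_1x_2-1)\,x_3,
\end{aligned}\label{eq:ex}
\end{equation}
with $R=1$ and $q=2p_0(x_1^2+x_3^2)+(x_1-x_2)^2$. Note that $\nabla^2q(0)\succ0$. Let $\mathcal G=\{x:p<0,\ x_2>0\}$.

\begin{thm}\label{th:ex}
For the system \eqref{eq:ex}, the following hold.
\begin{enumerate}
\item[1)] Assumption \ref{as:hjb} holds, with $\uo=x_1-x_2$ and
\[
\Vo=x_1^2+(x_1-x_2)^2+\log(1+x_3^2).
\]
There are polynomials $V_0\in\cP$ and $u_1$ such that $\cL(V_0,u_1)$ is SOS.
\item[2)] Let $V\in\cP$ be semialgebraic, for instance polynomial or rational, with $\cH(V)\le0$. Then, for all $x\in\mathcal G$,
\begin{equation}
V(x)\ge J(x,\kappa[V])\ge\Vo(x)+4x_1^3x_2.\label{eq:exgap}
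\end{equation}
\item[3)] Exact policy iteration started from this $u_1$ is well defined, and every iterate $\hat V_i$ satisfies \eqref{eq:exgap}.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
1) Use $p=p_0+x_2^2-x_1^2$. The derivative of the stated function along \eqref{eq:ex} is then
\[
-2p_0(x_1^2+x_3^2)+2(x_2-x_1)u,
\]
so this function solves the HJB equation.

Next, let $Y=x_1^2+x_3^2+(x_1+x_2)^2$. Polynomial division by $x_1+x_2$ gives
\begin{align*}
\tfrac{d}{dt}(x_1^2+x_3^2)={}&-2p_0(1+x_3^2)(x_1^2+x_3^2+x_1^2x_3^2)\\
&+2(x_1+x_2)N,
\end{align*}
where $N$ is a polynomial with $N(0)=0$. Choose $u_1$ so that $\dot x_1+\dot x_2=-N-(x_1+x_2)$. Since $2p_0=1+x_1^2+(1-x_1)^2$, the polynomial $-\dot Y-Y$ is then SOS. For $V_0=K((1+Y)^{k+1}-1)/(k+1)$,
\begin{align*}
\cL(V_0,u_1)={}&K(1+Y)^k(-\dot Y-Y)\\
&+\big[K(1+Y)^kY-r(x,u_1)\big].
\end{align*}
In the coordinates $(x_1,x_3,x_1+x_2)$, the polynomial $(1+Y)^kY$ is a positive combination of the squares of all monomials of degrees $1$ to $k+1$. For large $k$, $r(x,u_1)$ is a quadratic form in these monomials, as it has no terms of degree below two. So the bracket is SOS for large $K$.

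2) Let $V\in\cP$ satisfy $\cH(V)\le0$, and apply $u=\kappa[V]$. On the connected surface $\Gamma=\{p=0\}$ we have $\dot x_1=\dot x_3=0$, and hence
\begin{equation}
\partial_2V\cdot\dot x_2\le-q<0,\qquad\dot p=2x_2\dot x_2.\label{eq:sign}
\end{equation}
Thus $\partial_2V$ has a constant sign on $\Gamma$.

i) Suppose $\partial_2V<0$ on $\Gamma$. Start at $(X,X,1)$ with $X>2$, where $p>0$, and stop at the first time $T$ with $x_1=2$. As long as $p\ge0$, we have $x_2^2\ge1$, and so $x_2\ge1$. At a first zero of $p$, \eqref{eq:sign} would give $\dot p>0$, which is impossible. Hence $p>0$ and $x_1x_2-1\ge x_1/2$ on $[0,T]$. It follows that $\frac{d}{dt}\log x_3\ge-\dot x_1/2$, and so $x_3(T)\ge e^{(X-2)/2}$.

A semialgebraic $V\in\cP$ satisfies $|x|^\alpha\le V(x)\le|x|^{1/\alpha}$ for some $\alpha>0$ and all large $|x|$ \cite[Section 2.6]{bcr}. For large $X$, this contradicts $V(x(T))\le V(X,X,1)$. So this case does not occur for semialgebraic $V$.

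ii) Suppose $\partial_2V>0$ on $\Gamma$. Here $V$ need not be semialgebraic. A solution from $\xi\in\mathcal G$ tends to zero, so it leaves $\mathcal G$ at a first time $T$. If $x_2(T)>0$, then $p=0$ and $\dot p\ge0$ at $T$, contrary to \eqref{eq:sign}. Thus $x_2(T)=0$.

In $\mathcal G$ we have $\dot x_1>0$ and $\uo>0$, so $\dot x_2\ge\xi_1^3+(u-\uo)$ on $[0,T]$. By the Cauchy-Schwarz inequality,
\[
\int_0^T(u-\uo)^2dt\ge\frac{(\xi_2+\xi_1^3T)^2}{T}\ge4\xi_1^3\xi_2.
\]
Now \eqref{eq:exgap} follows from \eqref{eq:excess} and $\dot V\le-r(x,u)$.

3) Put $\hat V_0=V_0$ and $\hat u_1=u_1$. On $\Gamma$, $x_1+x_2=1+x_2+x_2^2>0$, so $\partial_2\hat V_0>0$ there. Suppose that $\hat V_{i-1}\in\cP$ and $\hat u_i$ are smooth, that $\cL(\hat V_{i-1},\hat u_i)\ge0$, and that $\partial_2\hat V_{i-1}>0$ on $\Gamma$.

Then $\hat u_i$ is globally stabilizing. The quadratic part of the inequality is a strict Lyapunov inequality, so the closed loop is also locally exponentially stable. The cost of such a smooth policy is smooth and is the unique solution of $\cL(\hat V_i,\hat u_i)=0$, $\hat V_i(0)=0$ \cite[Section 2]{ehring}. As $\hat V_i\ge\Vo$, we have $\hat V_i\in\cP$. By \eqref{eq:square}, $\cL(\hat V_i,\hat u_{i+1})=-\cH(\hat V_i)\ge0$.

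On $\Gamma$, both $\hat V_{i-1}$ and $\hat V_i$ strictly decrease under $\hat u_i$, while only $x_2$ moves. Hence $\partial_2\hat V_i>0$ on $\Gamma$. By induction, case ii) applies to every iterate.
\end{IEEEproof}

\begin{remark}
Theorem \ref{th:main} gives geometric convergence for \eqref{eq:ex} with two pieces. By 2), no method that returns one global polynomial solution of the HJB inequality can converge, whatever its degree or initialization.

Exact policy iteration is shown to reach $\Vo$ in \cite[Theorem 2.3]{jj} under the extra hypothesis that the policies converge and the limiting cost is $\cC^1$. By 3), that hypothesis cannot simply be dropped. The failure is already present on the invariant plane $x_3=0$, where the system is cubic and $\Vo$ is quadratic.
\end{remark}

\section{Conclusions}\label{sec:con}
One polynomial solution of the HJB inequality is enough to compute, by convex programming, globally stabilizing policies whose costs converge to the optimum. The convergence is almost everywhere in general, locally uniform when the HJB equation has a solution in $\cP$, and geometric when the state cost is also nondegenerate. Two polynomial pieces suffice, and one does not.

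We have not obtained a rate in the nonsmooth case. The numerical performance of the scheme, and the robustness of the switching policy to measurement noise, also remain to be studied.

\appendices
\section{Two sum-of-squares representations}\label{app:sos}
\begin{IEEEproof}[Proof of Lemma \ref{le:small}]
We use the standard reproducing kernel identity on the sphere $|x|^2+y^2=b^2$ in $\R^{n+1}$, with its normalized measure. Assume $e\ne0$. The polynomial functions of degree at most $d$ on the sphere form a space of dimension $N\le(d+1)^{n+1}$. Take an orthonormal basis with $\phi_1=e/\|e\|_2$. By rotation invariance, $\sum_j\phi_j^2=N$. Hence, on the sphere,
\[
2\tau(\tau+e)=(\tau+e)^2+(\tau^2-N\|e\|_2^2)+\|e\|_2^2\sum_{j\ge2}\phi_j^2.
\]
The middle term is a nonnegative constant. Using $y^2=\beta_b$, write each square as $(p_1(x)+yp_2(x))^2$. Averaging over $\pm y$ turns it into $p_1^2+\beta_bp_2^2$. The resulting polynomial identity holds on $B_b$, and therefore everywhere.
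\end{IEEEproof}

\begin{lemma}\label{le:root}
A function $\phi$ that is regular on $B_b$ is a sum of $n$ squares of functions analytic near $B_b$.
\end{lemma}

\begin{IEEEproof}
By Taylor's formula, $\phi=x^TP(x)x$, with $P$ symmetric and analytic near $B_b$ and $P(0)\succ0$. Let $P_M=P+M(|x|^2I-xx^T)$, so that also $\phi=x^TP_Mx$. For $x\in B_b$ and $|y|=1$, the nonnegative quantity $|x|^2-(x^Ty)^2$ vanishes only if $x=0$ or $y=\pm x/|x|$. In both cases $y^TP(x)y>0$. By compactness, $P_M\succ0$ on $B_b$ for large $M$. Its positive square root is analytic, and $\phi=|P_M^{1/2}x|^2$.
\end{IEEEproof}

\section{Analyticity of the optimal cost}
The next lemma combines the local theory of Lukes \cite{lukes} with Jacobi's classical argument on conjugate points.

\begin{lemma}\label{le:analytic}
Suppose Assumptions \ref{as:init} and \ref{as:hjb} hold and $\nabla^2q(0)\succ0$. Then $\Vo$ is analytic on $\R^n$ and $\nabla^2\Vo(0)\succ0$.
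\end{lemma}

\begin{IEEEproof}
1) Let $A_0$ be the Jacobian of $f+g\kappa[V_0]$ at $0$, and let $P_0=\nabla^2V_0(0)\succeq0$. The quadratic part of $\cH(V_0)\le0$ gives $A_0^TP_0+P_0A_0\preceq-\nabla^2q(0)$. Testing on eigenvectors shows that $A_0$ is Hurwitz, so the linearization of \eqref{eq:sys} is stabilizable.

For analytic data with a stabilizable linearization and a nondegenerate running cost, the HJB equation has an analytic solution $\tilde V$ near $0$. It has a nondegenerate minimum $\tilde V(0)=0$, and $\kappa[\tilde V]$ is locally stabilizing \cite{lukes}. By \eqref{eq:square}, $\Vo-\tilde V$ is nonincreasing under $\uo$ and nondecreasing under $\kappa[\tilde V]$. It tends to zero in both cases. Thus $\Vo=\tilde V$ on an open neighborhood $O$ of the origin.

2) Fix $x_0$. By Peano's theorem, the optimal closed loop has a solution on some interval $[-t_0,\infty)$, with $t_0>0$ and $x(0)=x_0$. Choose $T>0$ with $y_0:=x(T)\in O$. For the initial condition $x(t)=z$, let
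\[
I_t(z,u)=\int_t^Tr\,dt'+\Vo(x(T)).
\]
By \eqref{eq:square}, $I_t(z,u)\ge\Vo(z)$, with equality along the chosen solution. By Pontryagin's principle, this solution and its costate $\pi$ solve the Hamiltonian system of the polynomial
\[
\pi^Tf+q-\tfrac14\pi^TgR^{-1}g^T\pi.
\]
Moreover, $\pi(t)=\nabla_zI_t=\nabla\Vo(x(t))$, since $I_t-\Vo$ is minimal at $z=x(t)$. So optimal trajectories are analytic in $t$, are unique, and depend continuously on $x_0$.

For $y$ near $y_0$, let $(X(y),\Pi(y))$ be the image of $(y,\nabla\Vo(y))$ under the Hamiltonian flow at time $-T$. This map is analytic. If $DX(y_0)$ is invertible, then $\nabla\Vo=\Pi\circ X^{-1}$ near $x_0$, and $\Vo$ is analytic there.

3) Suppose $DX(y_0)\xi_T=0$. Let $(\xi,\varpi)$ solve the linearized Hamiltonian system with terminal value $(\xi_T,\nabla^2\Vo(y_0)\xi_T)$. Then $\xi(0)=0$. This pair is an extremal of the linear-quadratic problem given by the second variation of $I_0$. Integration by parts shows that its value is $\varpi(0)^T\xi(0)=0$.

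Extend $\xi$ and its input variation by zero to $[-t_0,0]$. The second variation of $I_{-t_0}$ with respect to the input is nonnegative, and it vanishes at this extension. The extension is therefore a minimizer, and hence an extremal on $[-t_0,T]$. So it is the state component of a solution of a linear system whose coefficients are analytic in $t$. Since it vanishes on $[-t_0,0]$, it vanishes identically. Thus $\xi_T=0$, and $DX(y_0)$ is invertible.
\end{IEEEproof}

\end{document}
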